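\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Polylogarithmic Collective Tree Exploration by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosson and Massouli\'e recently proved that $k$ communicating agents, activated one at a time by an adversary, can deterministically explore an unknown tree with $n$ nodes and depth $D$ within
\[
2n+O\!\left(k\log^2(k)D\right)
\]
moves. We give a short, self-contained proof of this bound. In our algorithm, an agent that runs out of work changes its destination when this lowers a congestion price by a factor $1+\Theta(1/\log^2 k)$. The analysis rests on one static comparison with a fractional optimum of twice the mass. That optimum is neither tracked over time nor rounded.
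\end{abstract}

\section{Introduction}
A group of $k$ agents is placed at the root of a tree of which they have no map. What one agent sees is immediately known to the others, but an edge can only be seen from its endpoints. In \emph{asynchronous collective tree exploration} (ACTE) \cite{Cos24}, an adversary repeatedly activates an agent of its choice, and the algorithm moves that agent across one edge. A lone agent visits all $n$ nodes in fewer than $2n$ moves by depth-first search. \emph{How many extra moves does a team need?} An algorithm has \emph{regret} $R(k)$ if it always finishes within
\[
2n+O(R(k)\cdot kD)\quad\text{moves,}
\]
where $D$ is the depth of the tree.

\paragraph{Main result.}
We give a simpler proof of the following theorem of Cosson and Massouli\'e \cite{CM26}.

\begin{theorem}[Asynchronous collective tree exploration]\label{thm:main}
For each $k\ge2$, a deterministic algorithm for $k$ agents with unrestricted communication achieves the following. Whatever the activation sequence, a tree with $n$ nodes and depth $D$ is completely explored after at most
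\[
2n+3457\,k\,(\log_2k)^2D
\]
moves. In particular, the regret is $O(\log^2k)$.
\end{theorem}

The proof uses no outside result. As in \cite{CM26}, the order of the regret is optimal by a known lower bound: if an ACTE algorithm explores every tree within $c(k)(n+kD)$ moves, then $c(k)=\Omega(\log^2k)$ \cite[Theorem~3.2]{CM25}. We also recover the guarantee of \cite{CM26} for the synchronous model, where the agents move simultaneously.

\begin{theorem}[Synchronous collective tree exploration]\label{thm:sync}
For each $k\geq 2$, a deterministic synchronous algorithm finishes in $2n/k+O(\log^2(k)D)$ rounds, and is therefore $O(\log^2k)$-competitive.
\end{theorem}

\paragraph{Technical challenges.}
The proof in \cite{CM26} first invokes a reduction to the continuous tree-mining game \cite{Cos24,CM24}. It then follows the fractional minimizer $y$ of $\sum_ud_uy_u^{1+\eps}$ on an evolving tree, with $\eps=\Theta(1/\log k)$. The velocity of $y$ is bounded through an electrical network, deletions are treated by integrating along an infinite elongation, and $y$ is finally rounded online.

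We avoid these steps by running a local search on the agents' destinations. The difficulty is then to show that a local optimum is good enough, since the tolerance of the search could compound over the scales of the tree. Lemma~\ref{lem:compare}, the main new ingredient, shows that it does little harm. If an agent has no incentive to leave a leaf that it shares with $z$ others, then the minimizer of total mass $2k$ puts mass at least $z^{1+\eps}$ on that leaf. This statement concerns one fixed tree, and it is all we need to know about the minimizer.

\paragraph{Related works.}
Collective tree exploration goes back to Fraigniaud, G\k{a}sieniec, Kowalski and Pelc \cite{FGKP06}, whose synchronous algorithm is $O(k/\log k)$-competitive. A lower bound of $\Omega(\log k/\log\log k)$ followed in \cite{DLS07}. Cosson \cite{Cos24} obtained the first overhead linear in $D$, using locally greedy algorithms with targets. Section~\ref{sec:targets} recalls that framework. The regret was lowered to $O(k)$ in \cite{CM24} and to $O(\log^2k)$ in \cite{CM26}. Subsequent work considers exploration with predictions \cite{CHMV26}, and we know of no other proof of the $O(\log^2k)$ bound.

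Our method is closest to that of \cite{CM24}. That paper already runs a local search on a potential $\sum_ud_u\phi(x_u)$, with $\phi$ quadratic. It compares the result with the fractional minimizer, up to an additive constant, by climbing from one leaf and descending to another. We keep this plan, but compare against the convex threshold $z^{1+\eps}$, and we charge deletions to the length they remove. Elongations, forks with short edges, and deletions are also taken from \cite{CM24}, and go back to the evolving tree game of \cite{BCR22}. The exponent $1+\Theta(1/\log k)$ is the idea of \cite{CM26}, where an analogue of our Lemma~\ref{lem:balance} also appears. Our potential $\Psi$ is Rosenthal's potential for congestion games \cite{Ros73}. Comparing an equilibrium with an optimum that carries twice the traffic is familiar from Roughgarden and Tardos \cite{RT02}.

\section{Notations and preliminaries}
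\subsection{Notations}
The root is $r$. We write $u\preceq v$ if $u$ is in the subtree of $v$, and $u\prec v$ if moreover $u\ne v$. The word \emph{subtree} always refers to the tree being explored. For $u\preceq v$, let $u\to v$ be the set of nodes $w$ with $u\preceq w\prec v$. The lowest common ancestor of $u$ and $u'$ is $u\wedge u'$. Arbitrary choices are made by any fixed rule. We assume $D\ge1$, and set
\[
\eps=\frac1{\log_2k}\in(0,1],\qquad p=1+\eps,\qquad \gamma=1+\frac{\eps^2}2 .
\]
Since $p^\eps\ge1+\eps\ln(1+\eps)\ge1+\eps^2/2$, these parameters satisfy
\[
k^\eps=2,\qquad k^p=2k,\qquad \gamma\le p^\eps,\qquad \gamma\le\frac32 .
\]

\subsection{Exploration with targets}\label{sec:targets}
Each agent has a \emph{target}, which is a visited node, initially $r$. An activated agent behaves as follows.
\begin{itemize}
\item If an untraversed edge is incident to its position, it crosses such an edge.
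\item Otherwise its position is called \emph{mined} from then on. If the agent stands at its target, it triggers an \emph{update}. The update either halts the algorithm or changes some targets, including that of the agent. In the absence of a halt, the agent takes one step towards its target.
\end{itemize}
Comparing the targets before and after an update, each is displaced along a simple path. Let $U$ be the total number of upward edges on these paths, over all updates so far.

\begin{lemma}[after \cite{Cos24}]\label{lem:greedy}
(i) If $u$ has been visited and its subtree contains no agent, then every node of this subtree is mined. (ii) The number of moves is at most $2(n-1)+kD+2U$.
\end{lemma}
\begin{proof}
(i) Some agent has left $u$ upwards, so $u$ is mined. Its children have therefore been visited, and we conclude by induction on the height.

(ii) Targets have depth at most $D$, so their total displacement $M$ is at most $U+(U+kD)$. Consider the sum of the distances from the agents to their targets, which starts at $0$ and is nonnegative. Updates raise it by at most $M$ in total. Each move along a new edge raises it by at most $1$, and there are at most $n-1$ such moves. Every other move lowers it by $1$, so there are at most $n-1+M$ other moves.
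\end{proof}

\section{Algorithm and analysis}
\subsection{Algorithm description}
It remains to specify the updates. Let $T$ be the tree formed by the targets and their ancestors. A target will only be moved to another existing target, except when all the targets at one node are passed to its children. Hence the targets are exactly the leaves of $T$, and \emph{leaf} always means a leaf of $T$.

The algorithm labels each leaf \emph{live} or \emph{dead}. It also assigns a \emph{length} $d_u>0$ to the edge above each $u\in T\setminus\{r\}$, and $d(\cdot,\cdot)$ denotes the resulting distance. A leaf $\ell$ is \emph{ripe} if it is live and either $d_\ell=1$ or $\ell=r$. Initially $T=\{r\}$ and $r$ is live.

Let $x_u$ be the number of agents whose target is in the subtree of $u$. During an update triggered by agent $a$, let $z_u$ be the same number with $a$ left out. The \emph{price} of the path $\ell\to v$ is
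\[
\rho(\ell,v)=\sum_{u\in\ell\to v}d_uz_u^\eps .
\]

\paragraph{The update.}
Let $\ell_0$ be the position of $a$, and let $\ell$ denote its current target, initially $\ell_0$. If no agent is strictly below $\ell_0$, label $\ell_0$ dead. If no live leaf remains, halt. Otherwise apply a), then repeat b) and c) until neither applies, and finally apply d).

\medskip\noindent\textbf{a) Deletion.}
If $z_\ell=0$, let $v$ be the lowest ancestor of $\ell$ with $z_v\ge1$, and move the target of $a$ to any other leaf $\ell'\prec v$. The path $\ell\to v$ drops out of $T$.

\medskip\noindent\textbf{b) Switch.}
If some leaf $\ell'\ne\ell$ satisfies $\rho(\ell,v)\ge\gamma\,\rho(\ell',v)$, where $v=\ell\wedge\ell'$, move the target of $a$ to $\ell'$.

\medskip\noindent\textbf{c) Elongation.}
If no switch is possible and $\ell$ is not ripe, increase $d_\ell$ by the least amount that makes a switch possible or makes $\ell$ ripe.

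\medskip\noindent\textbf{d) Fork.}
If $\ell=\ell_0$, the children of $\ell_0$ whose subtrees contain an agent become live leaves, each with length $1/k$. Every agent with target $\ell_0$ receives one of them as its target. An agent strictly below $\ell_0$ receives the one whose subtree contains it, and the other agents receive any of them.

\medskip
The \emph{cost} of a deletion or a switch is $d(\ell,\ell')$, the cost of an elongation is the length added, and forks are free. Let $C$ be the total cost so far.

Call a leaf $\ell$ \emph{stable} if $\rho(\ell,\ell\wedge\ell')\le\gamma\,\rho(\ell',\ell\wedge\ell')$ for all leaves $\ell'\neq\ell$. Three properties can be read off the rules.
\begin{itemize}
\item[(P1)] All lengths are at least $1/k$, and live leaves have length at most $1$. Only ripe leaves are forked, so the internal nodes of $T$ other than $r$ have length exactly $1$.
\item[(P2)] From the end of a) until the start of d), every leaf is the target of an agent other than $a$. During this period $1\le z_u\le k$ on $T$, and so $d(\ell,v)\le\rho(\ell,v)\le2d(\ell,v)$ whenever $\ell\preceq v$.
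\item[(P3)] A leaf is stable just after it is elongated and just before it is forked.
\end{itemize}

\begin{proposition}\label{prop:correct}
The four operations are well defined, and if the algorithm halts, then all nodes are mined. Moreover, $U\le C$.
\end{proposition}
\begin{proof}
We check two invariants, both true initially.
\begin{itemize}
\item[(I1)] An agent in the subtree of a leaf $\ell$ has target $\ell$, unless it stands at $\ell$ and $\ell$ is mined.
\item[(I2)] Every node that is not mined is in the subtree of a live leaf.
\end{itemize}
A leaf $\ell$ has been visited, so an agent enters its subtree only on the way to its target, which must then be $\ell$. An agent standing at a mined leaf with a different target can only step upwards. Deletions and switches only change the target of $a$, which stands at the mined node $\ell_0$. Finally, by (I1), all agents strictly below $\ell_0$ have target $\ell_0$, so a fork gives them the targets that (I1) requires. Thus (I1) is preserved, and each leaf created by a fork is indeed a target.

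If $z_{\ell_0}=0$, then by (I1) no agent is strictly below $\ell_0$. Hence only dead leaves are deleted. When $\ell_0$ is labeled dead or is forked, it is mined. By Lemma~\ref{lem:greedy}(i), so are the subtrees of its children that contain no agent. This preserves (I2), which gives the claim about halting.

A forked leaf is live, so some agent is strictly below it and at least one new leaf is created. An elongation of a dead leaf $\ell$ is finite, because another leaf exists and $z_\ell\ge1$. So the operations are well defined.

An update that ends with a fork displaces targets only downwards. Any other completed update displaces only the target of $a$, from $\ell_0$ to a ripe leaf $\ell_1\ne\ell_0$. If the path between them has $m$ edges, at most $m-1$ are upward. Its $m-2$ middle edges have length $1$ by (P1), and each is crossed by a deletion or a switch. Its last edge is crossed when the target last arrives at $\ell_1$, and is then elongated to length $1$ if it is shorter. The update therefore costs at least $m-1$.
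\end{proof}

\subsection{Proof strategy for bounding $C$}
The rest of the analysis establishes the following bound.

\begin{proposition}\label{prop:cost}
Let $B=8kD$. After any finite number of operations, $C\le216B/\eps^2$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sync}]
A switch costs at least $2/k$, and an update never performs two elongations in a row. So every update terminates, by Proposition~\ref{prop:cost}. Until the algorithm halts, each activation produces a move. By Lemma~\ref{lem:greedy}(ii) and Proposition~\ref{prop:correct}, the number of moves never exceeds
\[
2(n-1)+kD+2C\le2n+3457\,k(\log_2k)^2D .
\]
The algorithm thus halts within this many moves. All nodes are then mined, hence visited.

In the synchronous model, simulate the activations $1,\dots,k$ in each round. These $k$ moves depend only on edges that are known when the round starts, so they can be computed first and executed together. This divides the bound by $k$, up to rounding. Even with a map, $\max\{(n-1)/k,D\}$ rounds are necessary, which gives the competitive ratio.
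\end{proof}

We will pay for the switches with the potential
\[
\Psi=\sum_{u\in T\setminus\{r\}}d_u\,\phi(x_u),\qquad\text{where}\quad\phi(j)=\sum_{1\le i<j}i^\eps .
\]
It is nonnegative and initially zero. We have $\phi(j+1)-\phi(j)=j^\eps$ for all $j\ge0$. Therefore, moving the target of $a$ from $\ell$ to $\ell'$ changes $\Psi$ by
\begin{equation}\label{eq:rosenthal}
\rho(\ell',v)-\rho(\ell,v),\qquad v=\ell\wedge\ell'.
\end{equation}

\begin{lemma}[Switches lower the potential]\label{lem:switch}
The cost of a switch is at most $5/\eps^2$ times the decrease of $\Psi$ that it causes.
\end{lemma}
\begin{proof}
By (P2) and the inequality $\rho(\ell,v)\ge\gamma\rho(\ell',v)$,
\[
d(\ell,\ell')\le\rho(\ell,v)+\rho(\ell',v)\le\frac{\gamma+1}{\gamma-1}\bigl(\rho(\ell,v)-\rho(\ell',v)\bigr).
\]
Conclude with \eqref{eq:rosenthal} and $\frac{\gamma+1}{\gamma-1}=1+4/\eps^2\le5/\eps^2$.
\end{proof}

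It now suffices to show that the other operations cost $O(B)$ and raise $\Psi$ by $O(B)$ in total. Write $C_{\rm el}$ and $C_{\rm del}$ for the total costs of elongations and deletions. Write $\Delta_{\rm el}$, $\Delta_{\rm fork}$ and $\Delta_{\rm del}$ for the total increases of $\Psi$ due to elongations, forks and deletions.

\subsection{Leaf elongations: a comparison argument}
We show that
\begin{equation}\label{eq:el}
\boxed{C_{\rm el}\le B,\qquad\Delta_{\rm el}\le B.}
\end{equation}
Distribute a total mass of $2k$ over the leaves of $T$, live or dead, in nonnegative real amounts. Let $y_u$ be the mass in the subtree of $u$. Minimizing over all such distributions, define
\[
\Phi=\min_y\sum_{u\in T\setminus\{r\}}d_uy_u^p .
\]

\begin{lemma}[Stable leaves are heavy]\label{lem:compare}
Suppose that $1\le z_u\le k$ on $T$, and let $y$ be a minimizer. Then $y_\ell\ge z_\ell^p$ for every stable leaf $\ell$.
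\end{lemma}
\begin{proof}
Suppose that $y_\ell<z_\ell^p$. Since $y_r=2k=k^p\ge z_r^p$, there is a lowest $v\succ\ell$ with $y_v\ge z_v^p$. Let $u$ be the child of $v$ towards $\ell$, and put $\theta=z_u^\eps$. Then
\begin{equation}\label{eq:up}
y_w<z_w^p\le\theta z_w\qquad\text{for all }w\in\ell\to v .
\end{equation}
By convexity of $t\mapsto t^p$,
\[
y_v-y_u>z_v^p-z_u^p\ge p\theta\,(z_v-z_u).
\]
Both $y$ and $z$ are additive over children, so some child $c\ne u$ of $v$ has $y_c>p\theta z_c$. By additivity again, an internal node that satisfies this inequality has a child that satisfies it. Descending from $c$, we reach a leaf $\ell'$ with $\ell\wedge\ell'=v$ and
\begin{equation}\label{eq:down}
y_w>p\theta z_w\qquad\text{for all }w\in\ell'\to v .
\end{equation}
In particular $y_{\ell'}>0$, so a small mass $t\ge0$ can be shifted from $\ell'$ to $\ell$. As $y$ is a minimizer, the derivative of the objective at $t=0$ is nonnegative. This is the middle inequality in
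\[
(p\theta)^\eps\rho(\ell',v)
\overset{\eqref{eq:down}}{<}\sum_{w\in\ell'\to v}d_wy_w^\eps
\le\sum_{w\in\ell\to v}d_wy_w^\eps
\overset{\eqref{eq:up}}{\le}\theta^\eps\rho(\ell,v).
\]
Hence $\rho(\ell,v)>p^\eps\rho(\ell',v)\ge\gamma\rho(\ell',v)$, and $\ell$ is not stable.
\end{proof}

\begin{proof}[Proof of \eqref{eq:el}]
Initially $\Phi=0$. After each operation there is a live leaf, at distance at most $D$ from $r$ by (P1). Placing all the mass there gives
\[
\Phi\le(2k)^pD\le8kD=B .
\]
A switch leaves $\Phi$ unchanged. A deletion cannot lower $\Phi$, since it only restricts the choice of $y$. Neither can a fork, since returning the mass of the new leaves to their parent only removes nonnegative terms from the objective.

Now let $\ell$ be elongated by $s$, and let $y$ be a minimizer \emph{after} the elongation. With the old lengths, the objective value of this same $y$ is smaller by $sy_\ell^p$. So $\Phi$ has increased by at least
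\[
sy_\ell^p\ge sz_\ell^p ,
\]
because $y_\ell\ge z_\ell^p\ge z_\ell$ by (P2), (P3) and Lemma~\ref{lem:compare}. The elongation costs $s\le sz_\ell^p$, and it raises $\Psi$ by $s\,\phi(z_\ell+1)\le sz_\ell^p$. Summing over all elongations proves \eqref{eq:el}.
\end{proof}

\subsection{Leaf forks}
Before a leaf other than $r$ is forked, its length has grown from $1/k\le1/2$ to $1$. By \eqref{eq:el}, the number of forks is at most $2C_{\rm el}+1\le3B$. Since $\phi(j)\le2j$ for $j\le k$, a fork raises $\Psi$ by $\frac1k\sum_c\phi(x_c)\le2$, where $c$ ranges over the new leaves. Therefore
\begin{equation}\label{eq:fork}
\boxed{\Delta_{\rm fork}\le6B.}
\end{equation}
A fork creates at most $k$ edges of length $1/k$. Counting elongations as well, the total length ever added to $T$ is thus at most $3B+B=4B$.

\subsection{Leaf deletions and finishing the proof of Proposition~\ref{prop:cost}}
We charge each deletion to the length that it removes from $T$.

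\begin{lemma}[Balance]\label{lem:balance}
After every operation, any two distinct leaves $\ell,\ell'$ satisfy $d(\ell,v)\le4d(\ell',v)$, where $v=\ell\wedge\ell'$.
\end{lemma}
\begin{proof}
We argue by induction. Deletions and switches create no leaves and change no remaining lengths. Just after an elongation of $\ell$, or just before a fork of $\ell$, properties (P2) and (P3) give
\[
d(\ell,v)\le\rho(\ell,v)\le\gamma\rho(\ell',v)\le3d(\ell',v)
\]
for every other leaf $\ell'$. When a fork replaces $\ell$ by a child, the left-hand side grows by $1/k\le d(\ell',v)$, so the factor $4$ suffices. In both operations, the inequality with $\ell$ and $\ell'$ exchanged only becomes easier. Finally, two leaves created by the same fork are equally far from their parent.
\end{proof}

Consider a deletion that moves the target of $a$ from $\ell$ to $\ell'$. It removes the length $\lambda=d(\ell,v)$, where $v=\ell\wedge\ell'$, and Lemma~\ref{lem:balance} gives $d(\ell',v)\le4\lambda$. So it costs at most $5\lambda$. By \eqref{eq:rosenthal}, it raises $\Psi$ by at most $\rho(\ell',v)\le2d(\ell',v)\le8\lambda$. The total length removed is at most the total length added, which is at most $4B$. Hence
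\begin{equation}\label{eq:del}
\boxed{C_{\rm del}\le20B,\qquad\Delta_{\rm del}\le32B.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The potential $\Psi$ starts at zero and stays nonnegative. By \eqref{eq:el}, \eqref{eq:fork} and \eqref{eq:del}, switches therefore lower it by at most $B+6B+32B=39B$ in total. By Lemma~\ref{lem:switch}, they cost at most $195B/\eps^2$. Adding $C_{\rm el}+C_{\rm del}\le21B$ gives $C\le216B/\eps^2$.
\end{proof}

\section*{Conclusion}
The optimal regret $O(\log^2k)$ of \cite{CM26} is attained by a local search whose analysis uses a single first-order optimality condition. Both logarithms can be seen in the tolerance $(1+\eps)^\eps=1+\Theta(\eps^2)$ that Lemma~\ref{lem:compare} allows. One factor $\eps$ comes from the price $z^\eps$, and the other from the threshold $z^{1+\eps}$. The argument does not narrow the gap between $\Omega(\log k/\log\log k)$ and $O(\log^2k)$ for the synchronous competitive ratio.

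\end{document}
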